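\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\fun}{\mathcal L^{q,p}_{W,s}}
\newcommand{\HF}{\mathcal H_{FIO}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Global well-posedness below scaling]{Global well-posedness below scaling for defocusing wave equations in function spaces for decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defocusing wave equation on $\R^3$ with a power $3\le k\le5$ is globally well posed in function spaces for decoupling whose smoothness lies below the scaling exponent $s_c$. No smallness, symmetry or randomness of the data is assumed. As the integrability parameter $p$ grows, the required smoothness tends to $s_c/2$. For the energy-critical equation the condition is $s>\frac12+\frac1p$. For the cubic equation and $p\ge6$ we lower it to $s>\frac16+\frac1p$, and we prove scattering for compactly supported data in the corresponding Hardy spaces for Fourier integral operators.
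\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show that decoupling norms control the large-data dynamics of nonlinear waves, at regularities where the Sobolev theory fails even locally in time.

\subsection{Setting}

Consider real-valued solutions to
\begin{equation}\label{eq:NLW}
\Box u+F(u)=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
on $\R\times\R^n$, where $\Box=\partial_t^2-\Delta$ and $F(u)=|u|^{k-1}u$. The scale-invariant Sobolev exponent is
\[
s_c:=\frac n2-\frac2{k-1}.
\]
Let $n=3$ and $3\le k\le5$. Then \eqref{eq:NLW} is locally well posed in $H^s\times H^{s-1}$ for $s_c\le s\le1$ \cite{LS}, and ill posed for $0<s<s_c$ \cite{CCT}. Solutions of finite energy are global; for $k=5$ see \cite{Gr,SS}. For $k<5$, global well-posedness below the energy space goes back to \cite{KPV}. For $k=3$ it was studied further in \cite{GP,BC}, and Roy \cite{Roy3} reached $s>13/18$. For radial data, Dodson \cite{Do1,Do2} reached $s=s_c$.

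Below $s_c$ there is a global theory for random data \cite{BT,SX,OP}. It rests on the fact that a random free wave $z$ is almost as smooth in $L^\infty$ as in $L^2$. Roughly, the energy of $u-z$ can be controlled once $z$ has $\frac{k-3}{k-1}=s_c-\frac12$ bounded derivatives.

Hassell, Portal, Rozendaal and Yung \cite{HPRY} introduced spaces $\fun(\R^n)$ which are preserved by the linear flow and whose norms are those of the $\ell^qL^p$ decoupling inequalities. The case $q=p$ gives the Hardy spaces for Fourier integral operators $\HF^{s,p}(\R^n)$ from \cite{HPR}. Building on \cite{RS}, they solved the planar cubic equation locally in time in $\mathcal L^{q,6}_{W,s}(\R^2)$ for $s>0$, and they noted global existence for $s>1/2$ \cite[Section 8.2]{HPRY}.

These spaces contain random data, but they also contain data that focus. In three dimensions, a free wave with data of smoothness $s$ in this scale has in general at most $s-\frac12$ bounded derivatives. The condition used for random data therefore stops exactly at $s=s_c$. We show how to pass this point.

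\subsection{Main results}

We use a Besov version $\B^{s,p}(\R^n)$ of the spaces from \cite{HPRY}, defined in Section \ref{subsec:spaces} for $2\le p\le\infty$. It satisfies
\begin{equation}\label{eq:incl}
\fun(\R^n)\subseteq\B^{s,p}(\R^n)\qquad(2\le p,q<\infty).
\end{equation}
Our space of initial data is
\[
X^{s,p}:=(\B^{s,p}+H^1)\times(\B^{s-1,p}+L^2).
\]
Write $S:=L^k_tL^{2k}_x$. A \emph{solution} to \eqref{eq:NLW} is a function $u\in S_{\mathrm{loc}}$ that satisfies Duhamel's formula. We call \eqref{eq:NLW} \emph{globally well posed} in $X^{s,p}$ if each real pair in $X^{s,p}$ has a unique solution on $\R\times\R^n$, and if the solution map $X^{s,p}\to S_{\mathrm{loc}}$ is continuous. The difference between $u$ and its linear evolution then lies in $C(\R;H^1_{\mathrm{loc}})\cap C^1(\R;L^2_{\mathrm{loc}})$.

\subsubsection{Powers up to the energy-critical one}

\begin{theorem}\label{thm:main}
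Let $n=3$, $3\le k\le5$ and $2\le p\le\infty$. Then \eqref{eq:NLW} is globally well posed in $X^{s,p}$ for
\[
s>\frac{s_c}2+\frac{2-s_c}{p}.
\]
In particular, the quintic equation is globally well posed for $s>\frac12+\frac1p$.
\end{theorem}

For $k=5$, every $p>2$ thus allows data of less than one derivative. For each $k$ the threshold is below $s_c$ when $p$ is large.

The theorem cannot be obtained from a result in $H^s$ by an embedding. Indeed, by the inequalities of Khintchine and Bernstein, the Gaussian Wiener randomization of an $H^s$ function lies almost surely in $\B^{s,p}$ for all $2\le p<\infty$, and randomization does not improve Sobolev regularity. For the same reason, the case $k=5$ contains the almost sure global existence theorem of Oh and Pocovnicu \cite{OP} for such data, in their full range $s>\frac12$.

\subsubsection{The cubic equation}

For $k=3$ the argument can be refined, and it also applies in the plane.

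\begin{theorem}\label{thm:cubic}
Let $n\in\{2,3\}$, $k=3$ and $6\le p\le\infty$. Then \eqref{eq:NLW} is globally well posed in $X^{s,p}$ for
\[
s>(n-1)\Big(\frac1{12}+\frac1{2p}\Big).
\]
\end{theorem}

For $n=2$ and $p=6$, this replaces the condition $s>1/2$ in \cite{RS,HPRY} by $s>1/6$. For $n=3$ it goes up to a third of a derivative below scaling.

There are also consequences for classical spaces, since $W^{s+\frac{n-1}2(\frac12-\frac1p),p}\subseteq\HF^{s,p}$ for $2\le p<\infty$ \cite{HPR}. For $6\le p<\infty$, all data in $W^{s,p}\times W^{s-1,p}$ have global solutions if $n=3$ and $s>2/3$, or if $n=2$ and $s>1/3$. These exponents may be compared to the $L^2$-based exponents $13/18$ in \cite{Roy3} and $2/5$ in \cite{Roy2}, the latter on the two-dimensional torus.

\subsubsection{Scattering}

\begin{theorem}\label{thm:scatter}
Let $n=k=3$, $6\le p<\infty$ and $s>\frac16+\frac1p$. Let $(u_0,u_1)\in\HF^{s,p}\times\HF^{s-1,p}$ be real and compactly supported. Then the solution to \eqref{eq:NLW} lies in $L^4(\R\times\R^3)$, and there are free waves $z_\pm$ such that
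\[
\lim_{t\to\pm\infty}\big\|\big(u-z_\pm,\partial_t(u-z_\pm)\big)(t)\big\|_{\dot H^{1/2}\times\dot H^{-1/2}}=0.
\]
\end{theorem}

We do not claim that the exponents in these theorems are optimal. In particular, we have not been able to prove global existence in the whole range $s>0$ of the local theory in \cite{HPRY}.

\subsection{Techniques}

Write $u=z+v$, where $z$ is a rough free wave and $v$ has finite energy $E$. Any part of $z$ whose energy is small compared to $E$ can be moved into $v$ at no cost. In Bourgain's high--low method \cite{Bo,KPV}, the part that is moved consists of the low frequencies. Here we choose it in phase space, and we choose it after looking at the solution.

A stopping-time argument splits spacetime into cubes on which the scale-invariant energy of $v$ is small, and a remainder of very small cubes. On cubes of the first kind $v$ satisfies Strichartz estimates, and these offset the possible focusing of $z$. The number of remaining cubes is bounded linearly in $E$. The decoupling norm limits the energy of each wave packet of $z$, so the packets that meet the remaining cubes have total energy $o(E)$. We move precisely these packets into $v$. What is left of $z$ essentially vanishes where $v$ concentrates.

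We borrow an integration by parts in time from \cite{OP}, and a continuation criterion for $k=5$ from \cite{Po,OP}. Wave packets were used to control energy increments by Bringmann \cite{Br}, for random data and in combination with energy flux. The decoupling theorem \cite{BD} handles the terms that are at least quadratic in $z$.

\subsection{Organization}

Section \ref{sec:prelim} contains the function spaces and the local theory. Section \ref{sec:free} deals with free waves, and Section \ref{sec:cubes} with cubes of small energy. The a priori bound for the energy is proved in Section \ref{sec:energy}, and the three theorems are derived from it in Section \ref{sec:proofs}.

\subsection{Notation and terminology}

Throughout, either $n=3$ and $3\le k\le5$, or $n=2$ and $k=3$. Set
\[
\sigma:=2(1-s_c),\qquad e(v):=\tfrac12|\nabla_{t,x}v|^2+\tfrac1{k+1}|v|^{k+1},\qquad \En(v(t)):=\int_{\R^n}e(v)\,dx.
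\]
Thus $\sigma=\frac{5-k}{k-1}\in[0,1]$ if $n=3$, and $\sigma=4-n$ if $k=3$. A free wave is a solution to $\Box z=0$. The letter $\la$ denotes a dyadic number with $\la\ge2$, and $\|\cdot\|_r$ is the norm of $L^r(\R^n)$. Constants implicit in $\lesssim$ may depend on the length $T$ of the time interval and on any $\veps>0$ in the formula.

\section{Preliminaries}\label{sec:prelim}

Here we define the spaces $\B^{s,p}$ and recall the linear estimates and the local theory that will be needed.

\subsection{Function spaces}\label{subsec:spaces}

For each $\la$, let $\nu$ range over a maximal $\la^{-1/2}$-separated subset of $S^{n-1}$. Let $1=P_1+\sum_\la\sum_\nu P_{\la,\nu}$ be the usual second dyadic decomposition \cite[Section IX.4]{St}. Here $P_1$ and $\sum_\nu P_{\la,\nu}$ have real radial symbols, and the symbol of $P_{\la,\nu}$ is supported in
\[
\Theta_{\la,\nu}:=\{\xi\mid \la/2\le|\xi|\le2\la,\ |\xi/|\xi|-\nu|\le2\la^{-1/2}\}.
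\]
For $2\le p\le\infty$ and $s\in\R$, let $\B^{s,p}(\R^n)$ be the space of tempered distributions with
\[
\|f\|_{\B^{s,p}}:=\|P_1f\|_p+\sup_\la\la^s\Big(\sum_\nu\|P_{\la,\nu}f\|_p^2\Big)^{1/2}<\infty.
\]
Then \eqref{eq:incl} follows from \cite[Proposition 7.1]{HPRY} and H\"older's inequality.

\begin{lemma}\label{lem:cutoff}
Let $2\le r\le p\le\infty$ and $\chi\in C_c^\infty(\R^n)$. Then multiplication by $\chi$ is bounded from $\B^{s,p}$ to $\B^{s,r}$.
\end{lemma}

\begin{proof}
Since $\chi f$ has compact support, only large $\la$ matter. Let $P'$ be the sum of the boundedly many $P_{\la',\nu'}$ for which $\Theta_{\la',\nu'}$ is within distance $\la^{1/2}$ of $\Theta_{\la,\nu}$. By H\"older's inequality, $\|P_{\la,\nu}(\chi P'f)\|_r\lesssim\|P'f\|_p$. Because $\widehat\chi$ is a Schwartz function, the Fourier transform of $\chi(1-P')f$ and each of its derivatives are $O(\la^{-L}\|f\|_{\B^{s,p}})$ on $\Theta_{\la,\nu}$, for every $L$. Now square and sum over $\nu$.
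\end{proof}

Let $\widetilde P_{\la,\nu}$ be a multiplier of the same type as $P_{\la,\nu}$, with symbol equal to $1$ on $\Theta_{\la,\nu}$ and supported in a fixed enlargement $\widetilde\Theta_{\la,\nu}$. For $|t|\le T$ and every $L$, the kernel of $e^{it|D|}\widetilde P_{\la,\nu}$ is bounded by
\begin{equation}\label{eq:kernel}
C_L\la^{\frac{n+1}2}\big(1+\la|\nu\cdot x+t|+\la^{1/2}|x^\perp|\big)^{-L},
\end{equation}
where $x^\perp$ is the component of $x$ orthogonal to $\nu$. A time derivative costs a factor $\la$. See \cite{SSS} or \cite[Section IX.4]{St}.

If each $g_\nu$ has Fourier support in $\widetilde\Theta_{\la,\nu}$, then, for $6\le r\le\infty$,
\begin{equation}\label{eq:dec}
\Big\|e^{it|D|}\sum_\nu g_\nu\Big\|_{L^r([0,T]\times\R^n)}\lesssim\la^{\alpha(r)+\veps}\Big(\sum_\nu\|g_\nu\|_r^2\Big)^{1/2},\qquad\alpha(r):=\frac{n-1}4-\frac{n+1}{2r}.
\end{equation}
For $r<\infty$ this is the consequence of $\ell^2$ decoupling \cite{BD} stated in \cite[Theorem 8.1]{HPRY}. For $r=\infty$ it follows from \eqref{eq:kernel} and the Cauchy--Schwarz inequality.

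\subsection{Local theory}\label{subsec:local}

On $[0,T]\times\R^n$, the energy, Sobolev and Strichartz inequalities (see \cite{LS}) give
\begin{equation}\label{eq:Str}
\begin{aligned}
&\|(V,\partial_tV)\|_{L^\infty(H^1\times L^2)}+\|V\|_S+\|V\|_{L^2L^r}\\
&\qquad\lesssim\|(V,\partial_tV)(t_0)\|_{H^1\times L^2}+\|\Box V\|_{L^1L^2}
\end{aligned}
\end{equation}
for $t_0\in[0,T]$ and $2\le r<\infty$. If $n=3$, then $\|V\|_{L^4L^{12}}$ may be added on the left. Also,
\[
\|F(a)-F(b)\|_{L^1L^2}\lesssim(\|a\|_S+\|b\|_S)^{k-1}\|a-b\|_S.
\]
For $z\in S$, consider
\begin{equation}\label{eq:forced}
\Box v+F(v+z)=0
\end{equation}
with data in $H^1\times L^2$. The contraction principle gives a maximal solution $v\in C_tH^1\cap C_t^1L^2$, which lies in $S$ on compact time intervals. We use three standard facts.

\begin{itemize}
\item[(L1)] Solutions to \eqref{eq:NLW} or \eqref{eq:forced} that lie in $S$ on a truncated light cone are determined there by their data on its base. Solutions to \eqref{eq:NLW} depend continuously, in the $S$ norm on the cone, on their linear part. This follows by applying \eqref{eq:Str} with the forcing restricted to the cone, on short time intervals.
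\item[(L2)] If the data and $\|z\|_S$ are sufficiently small, then $v$ exists on a unit time interval and $\|\Box v\|_{L^1L^2}\le1$.
\item[(L3)] If $T<\infty$ and $\sup_{t<T}\En(v(t))<\infty$, then $v$ extends beyond $T$. For $k=5$ we assume here that, on bounded time intervals, $z$ is bounded and has compact spatial support.
\end{itemize}

For $k<5$, (L3) holds because the equation is subcritical. For $k=5$ it follows from a result in \cite{OP}, based on \cite{Po} and the spacetime bounds in \cite{BG}: if $\|z\|_{L^5(I;L^{10})}\le K|I|^\theta$ for some $\theta>0$ and all intervals $I$, then the time of existence is bounded below in terms of $K$, $\theta$ and the $\dot H^1\times L^2$ norm of the data.

\section{Free waves}\label{sec:free}

This section contains two facts about a free wave at a single frequency. The first limits how much it can concentrate. The second shows that it can be cleared from a family of small cubes at a low cost in energy.

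\subsection{Concentration on balls}

Call a function $g$ on $\R^n$ \emph{$\la$-normalized} if $g=\sum_\nu g_\nu$, where $g_\nu$ has Fourier support in $\widetilde\Theta_{\la,\nu}$ and $\sum_\nu\|g_\nu\|_\infty^2\le1$.

\begin{lemma}\label{lem:Morrey}
Let $g$ be $\la$-normalized. Then $\|g\|_\infty^2\lesssim\la^{\frac{n-1}2}$, and for every ball $B$ of radius $\rho$,
\[
\int_B|g|^2\,dx\lesssim\rho^n+\la^{-\frac{n-1}2}\rho.
\]
\end{lemma}

\begin{proof}
The first bound holds because there are $O(\la^{(n-1)/2})$ directions $\nu$. For the second, let $\phi$ be a Schwartz function adapted to $B$, with $|\phi|\ge1$ on $B$ and Fourier support in $\{|\xi|\le1/\rho\}$. The Fourier supports of the functions $\phi g_\nu$ overlap $O(1+(\la\rho^2)^{-(n-1)/2})$ times. For $\rho\lesssim1/\la$ this is trivial, by the bound on the number of directions. Since $\|\phi g_\nu\|_2^2\lesssim\rho^n\|g_\nu\|_\infty^2$, Plancherel's theorem gives the claim.
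\end{proof}

\subsection{Removing wave packets}

\begin{proposition}\label{prop:remove}
Let $2\le p\le\infty$, $h\ge1$ and $\la^{-1}\le\ell\le\la^{-1/2}$. Let $\mathcal Q$ be a collection of $M\ge0$ cubes of side $\ell$ in $[0,T]\times\R^n$. Suppose that $f_\nu$ has Fourier support in $\Theta_{\la,\nu}$ and that $\sum_\nu\|f_\nu\|_p^2\le1$. Then $f_\nu=f_\nu^1+f_\nu^2$, where $f^i_\nu$ has Fourier support in $\widetilde\Theta_{\la,\nu}$ and $\|f_\nu^i\|_r\lesssim\|f_\nu\|_r$ for all $r\in[2,\infty]$. Moreover, $f^i:=\sum_\nu f_\nu^i$ has the following properties.
\begin{enumerate}
\item\label{it:1} One has
\[
\la^2\|f^1\|_2^2\lesssim\la^2h^{2-p}+h^2M\ell\la^{\frac{5-n}2+\veps},
\]
where the first term is omitted if $p=\infty$.
\item\label{it:2} For $0\le t\le T$, the function $e^{it|D|}f^2$ is $O(h)$ times a $\la$-normalized function.
\item\label{it:3} For $0\le t\le T$, both $e^{it|D|}f^2$ and $\partial_te^{it|D|}f^2$ are $O(h\la^{-10})$ on $\bigcup_{Q\in\mathcal Q}2Q$.
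\end{enumerate}
\end{proposition}

\begin{proof}
Write $(t_Q,x_Q)$ for the center of $Q$, and let $\gamma:=\veps/n$. For a large constant $C$, set
\begin{align*}
A_\nu&:=\{y\mid|f_\nu(y)|>h\|f_\nu\|_p\},\\
Y_\nu&:=\bigcup_{Q\in\mathcal Q}\{y\mid|\nu\cdot(x_Q-y)+t_Q|\le C\la^\gamma\ell,\ |(x_Q-y)^\perp|\le C\la^{\gamma-1/2}\}.
\end{align*}
Define $f^1_\nu:=\widetilde P_{\la,\nu}(\mathbf 1_{A_\nu\cup Y_\nu}f_\nu)$ and $f^2_\nu:=\widetilde P_{\la,\nu}(\mathbf 1_{\R^n\setminus(A_\nu\cup Y_\nu)}f_\nu)$. The $L^r$ bounds and \eqref{it:2} follow from \eqref{eq:kernel}.

The set $A_\nu$ is empty if $p=\infty$. In general,
\[
\int_{A_\nu}|f_\nu|^2\le h^{2-p}\|f_\nu\|_p^2,\qquad\int_{Y_\nu\setminus A_\nu}|f_\nu|^2\le h^2\|f_\nu\|_p^2\,|Y_\nu|.
\]
Since $|Y_\nu|\lesssim M\ell\la^{\veps-\frac{n-1}2}$, and since the sets $\widetilde\Theta_{\la,\nu}$ have bounded overlap, we obtain \eqref{it:1}.

Finally, let $(t,x)\in2Q$ for some $Q\in\mathcal Q$, and let $y\notin Y_\nu$. Then
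\[
\la|\nu\cdot(x-y)+t|+\la^{1/2}|(x-y)^\perp|\ge\la^\gamma.
\]
So \eqref{it:3} follows from \eqref{eq:kernel} with $L$ large.
\end{proof}

\section{Cubes of small energy}\label{sec:cubes}

We now estimate the interaction of a solution to \eqref{eq:forced} with a normalized wave, on a cube where the solution has little energy.

\subsection{A weighted estimate}

The following lemma is an elementary variant of the Fefferman--Phong inequality \cite{Fe}.

\begin{lemma}\label{lem:trace}
For each $\veps>0$ there is an $r<\infty$ with the following property. Let $K>0$ and $\Lambda\ge1$. Suppose that $0\le W\le K\Lambda$ on $\R^n$, and that $\int_BW\le K\rho$ for all balls $B$ of radius $\rho$. Then
\[
\int_{\R^n}|V|^4W\,dx\lesssim K\Lambda^\veps\|V\|_r^2\|V\|_{H^1}^2.
\]
\end{lemma}

\begin{proof}
We may take $K=1$. Let $V=\sum_{j\ge0}V_j$ be a Littlewood--Paley decomposition. Then $|V_j|^2\lesssim|V_j|^2*\phi_j$, where $\phi_j(x)=2^{jn}(1+2^j|x|)^{-10}$. By assumption, $\|W*\phi_j\|_\infty\lesssim\min(2^{j(n-1)},\Lambda)$. As $n\le3$,
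\[
\|V\|_{L^2(W)}\lesssim\sum_{j\ge0}\min(2^j,\Lambda^{1/2})2^{-j}\|V\|_{H^1}\lesssim\log(2\Lambda)\|V\|_{H^1}.
\]
Also $\|V\|_{L^6(W)}\lesssim\Lambda^{1/6}\|V\|_{H^1}$. Let $\frac1a+\frac1r=\frac12$. If $r$ is large, then interpolation gives $\|V\|_{L^a(W)}\lesssim\Lambda^{\veps/4}\|V\|_{H^1}$, while $\|V\|_{L^r(W)}\le\Lambda^{\veps/4}\|V\|_r$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Light cubes}

Let $v$ solve \eqref{eq:forced} on $[0,T)$, where $z\in S([0,T]\times\R^n)$. For a cube $Q=I\times Q'\subseteq[0,T)\times\R^n$ of side $\ell$, let $Q^*:=I\times B(x_Q,10\ell)$. For a small constant $\eta>0$, call $Q$ \emph{light} if
\[
\iint_{Q^*}e(v)\,dx\,dt\le\eta\ell^{1-\sigma},
\]
and \emph{heavy} otherwise.

\begin{proposition}\label{prop:light}
There exist $\eta>0$ and $\ell_*>0$, the latter depending on $z$, such that the following holds. Let $Q$ be a light cube of side $\ell\le\ell_*$, and let $g(t)$ be $\la$-normalized for every $t\in I$. Then
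\begin{equation}\label{eq:localenergy}
\|\partial_tv\|_{L^\infty L^2(Q)}\lesssim\ell^{-\sigma/2}.
\end{equation}
Moreover, with $K_\ell:=1+(\la\ell^2)^{-\frac{n-1}2}$,
\begin{equation}\label{eq:light}
\big\||v|^{k-1}g\big\|_{L^1L^2(Q)}\lesssim\la^\veps\ell^{\frac n2-1}\cdot
\begin{cases}K_\ell^{1/2}&\text{if }k=3,\\ \la^{1/4}&\text{if }n=3\text{ and }\ell\ge\frac12\la^{-1/2}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Translate and dilate $Q$ to a unit cube $Q_0$, and multiply $v$ and $z$ by $\ell^{2/(k-1)}$. The resulting functions $\tilde v$ and $\tilde z$ satisfy \eqref{eq:forced}, and
\[
\iint_{Q_0^*}e(\tilde v)\le\eta,\qquad\|\tilde z\|_{S(Q_0^*)}=\ell^{\frac\sigma{2k}}\|z\|_{S(Q^*)}.
\]
The last quantity is uniformly small if $\ell_*$ is small.

Choose a time at which the energy of $\tilde v$ on $B(0,10)$ is at most $\eta$. Multiply the data at that time by a cutoff which equals $1$ on $B(0,5)$ and is supported in $B(0,10)$. The new data have norm $O(\eta^{1/(k+1)})$ in $H^1\times L^2$. Let $V$ solve \eqref{eq:forced} with these data and with $z$ replaced by $\mathbf 1_{Q_0^*}\tilde z$. By (L2), the right-hand side of \eqref{eq:Str} is $O(1)$. By (L1), $V=\tilde v$ on $Q_0$. Scaling back gives \eqref{eq:localenergy}.

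Let $\tilde g$ be $g$ in the new coordinates, restricted to $Q_0$ and with its amplitude unchanged. Then
\[
\big\||v|^{k-1}g\big\|_{L^1L^2(Q)}=\ell^{\frac n2-1}\big\||V|^{k-1}\tilde g\big\|_{L^1L^2}.
\]
By Lemma \ref{lem:Morrey}, Lemma \ref{lem:trace} applies at each time to $W=|\tilde g|^2$, with $K\eqsim K_\ell$ and $\Lambda=\la$. Integrating in time and using \eqref{eq:Str},
\begin{equation}\label{eq:V4}
\iint|V|^4|\tilde g|^2\lesssim\la^\veps K_\ell.
\end{equation}
This proves the first case of \eqref{eq:light}.

In the second case $K_\ell\lesssim1$, $|\tilde g|^2\lesssim\la$ and $|V|^{k-1}\le|V|^2+|V|^4$. The term $|V|^2$ is covered by \eqref{eq:V4}. For the other term, H\"older's inequality and \eqref{eq:V4} give
\[
\|V^4\tilde g\|_{L^1L^2}\le\|V\|_{L^4L^{12}}^3\|V\tilde g\|_{L^4L^4}\lesssim\la^{\frac{1+\veps}4}.\qedhere
\]
\end{proof}

\section{The energy estimate}\label{sec:energy}

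In this section we prove the a priori bound behind all our results. We treat two cases together:
\begin{itemize}
\item[(A)] $n=3$, $3\le k\le5$, $p=\infty$, and $s_*:=\frac{s_c}2=\frac12-\frac\sigma4$;
\item[(B)] $n\in\{2,3\}$, $k=3$, $6\le p\le\infty$, and $s_*:=(n-1)(\frac1{12}+\frac1{2p})$.
\end{itemize}
Set $m:=6/\sigma\in[6,\infty]$ if $n=3$, and $m:=6$ if $n=2$. In both cases
\begin{equation}\label{eq:m}
6\le2k\le m\le p\quad\text{and}\quad\alpha(2k)\le\alpha(m)\le s_*.
\end{equation}

\begin{theorem}\label{thm:energy}
Assume (A) or (B), and let $s>s_*$ and $0<T<\infty$. Let $z$ be a real free wave with compactly supported data in $\B^{s,p}\times\B^{s-1,p}$. Then $z\in L^{2k}\cap L^m$ on bounded time intervals. If $v$ is a real solution to \eqref{eq:forced} on $[0,T)$ with compactly supported data in $H^1\times L^2$, then
\[
\sup_{0\le t<T}\En(v(t))<\infty.
\]
\end{theorem}

\begin{proof}
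Write $s=s_*+3\delta$, and set $f_{\la,\nu}:=P_{\la,\nu}(z(0)-i|D|^{-1}\partial_tz(0))$. Then
\[
z=P_1z+\sum_\la z_\la,\qquad z_\la:=\operatorname{Re}\,e^{it|D|}\sum_\nu f_{\la,\nu}.
\]
By Lemma \ref{lem:cutoff},
\begin{equation}\label{eq:data}
\Big(\sum_\nu\|f_{\la,\nu}\|_r^2\Big)^{1/2}\lesssim\la^{-s}\qquad(2\le r\le p).
\end{equation}
The first statement follows from \eqref{eq:dec} and \eqref{eq:m}.

Fix $T'\in[T/2,T)$, and set
\[
E:=1+\sup_{0\le t\le T'}\En(v(t)).
\]
Let $N$ be a large dyadic number. Implicit constants may depend on $z$, $T$ and the data of $v$, but not on $T'$, $E$, $N$ or $\la$. We will bound $E$ independently of $T'$. Note that $v$ is supported in a fixed bounded set.

\subsubsection*{Choice of parameters}

Let $\la\ge N$. In case (A), set
\[
\ell_\la:=\la^{-1/2},\qquad\kappa:=\la^{1-\sigma/2},\qquad h:=1.
\]
In case (B), set $\ell_\la:=\la^{-2/3}$ and
\[
\kappa:=\min\Big(\la^{\frac{n-1}6},\,1+(E^{2/\sigma}/\la)^{\frac{n-1}2}\Big),\qquad h:=\max\Big(1,\Big(\frac{\la^2}{E\kappa}\Big)^{1/p}\Big).
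\]
Call $\la$ \emph{exceptional} if $n=2$ and $E<\la^{6s_*}$. We claim that
\begin{equation}\label{eq:hkappa}
h^2\kappa\lesssim\la^{2s_*}\quad\text{if $\la$ is not exceptional.}
\end{equation}
Since $\kappa\le\la^{2s_*}$, we only have to bound $G:=\kappa^{1-2/p}(\la^2/E)^{2/p}$ in case (B). There are three ranges.
\begin{itemize}
\item If $E\ge\la^{2\sigma/3}$, then $\kappa=\la^{(n-1)/6}$ and $\la^2/E\le\la^{2(n-1)/3}$. Hence $G\le\la^{2s_*}$.
\item If $E\le\la^{\sigma/2}$, then $\kappa\eqsim1$. For $n=3$ we get $G\lesssim\la^{4/p}\le\la^{2s_*}$, because $p\ge6$. For $n=2$ we have $E\ge\la^{6s_*}$, and $G\lesssim\la^{2s_*}$ because $s_*=\frac{p+6}{12p}\ge\frac2{p+6}$.
\item Between these ranges, $G$ is comparable to a monomial in $E$ and $\la$. It is therefore controlled by its values at the two endpoints. Both were treated above, since $6s_*\le1=\sigma/2$ when $n=2$.
\end{itemize}

\subsubsection*{A stopping time}

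We may suppose that $\ell_*\le T/2$. Tile $[0,T']\times\R^n$ by congruent cubes of side between $\ell_*/2$ and $\ell_*$, and keep the $O(1)$ cubes that meet the support of $v$. Subdivide each heavy cube dyadically, and continue until the cube is light or has side at most $\ell_\la$. The support of $v$ is then covered by light cubes, and by a collection $\mathcal Q_\la$ of heavy cubes with a common side in $(\ell_\la/2,\ell_\la]$.

The sets $Q^*$ from one generation have bounded overlap. So there are $O(E\ell^{\sigma-1})$ heavy cubes of side $\ell$. Each light cube is an initial cube or has a heavy parent. It follows that
\begin{equation}\label{eq:count}
\#\mathcal Q_\la\lesssim E\ell_\la^{\sigma-1},\qquad\#\{\text{light cubes of side }\ell\text{ in the cover}\}\lesssim E\ell^{\sigma-1}.
\end{equation}
A heavy cube also satisfies $\eta\ell^{1-\sigma}<\ell E$. In case (B) this has two consequences. First, $\mathcal Q_\la$ is empty unless $E\gtrsim\la^{2\sigma/3}$, and then $\kappa\eqsim\la^{(n-1)/6}$. Second, all the light cubes in the cover have $\ell\gtrsim\max(\la^{-2/3},E^{-1/\sigma})$, so that
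\begin{equation}\label{eq:Kkappa}
K_\ell\lesssim\kappa\quad\text{in case (B).}
\end{equation}
In both cases, \eqref{eq:count} now gives
\begin{equation}\label{eq:cost}
\#\mathcal Q_\la\cdot\ell_\la\la^{\frac{5-n}2}\lesssim E\kappa.
\end{equation}

\subsubsection*{Splitting the free wave}

If $\la$ is exceptional, set $z_\la^1:=0$ and $z_\la^2:=z_\la$. Otherwise, apply Proposition \ref{prop:remove} to a constant multiple of $(\la^sf_{\la,\nu})_\nu$, with the cubes $\mathcal Q_\la$ and the parameter $h$. This splits $z_\la=z_\la^1+z_\la^2$ into real free waves. By \eqref{eq:dec}, \eqref{eq:m} and \eqref{eq:data},
\begin{equation}\label{eq:pieces}
\|z_\la^2\|_{L^r([0,T]\times\R^n)}\lesssim\la^{-\delta}\qquad(r=2k,\ r=m).
\end{equation}
For $p<\infty$, our choice of $h$ gives $\la^2h^{2-p}\le h^2E\kappa$. Hence Proposition \ref{prop:remove} \eqref{it:1}, \eqref{eq:cost} and \eqref{eq:hkappa} yield
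\[
\|\nabla_{t,x}z^1_\la(t)\|_2^2+\la^2\|z_\la^1(t)\|_2^2\lesssim\la^{-2s+2\delta}h^2\kappa E\lesssim\la^{-4\delta}E.
\]
By Bernstein's inequality on each $\widetilde\Theta_{\la,\nu}$, we have $\|z_\la^1(t)\|_\infty\lesssim\la^{\frac{n-1}4+\frac{n+1}{2p}}$. In both cases this implies $\|z_\la^1(t)\|_\infty^{k-1}\lesssim\la^2$, and so $\|z_\la^1(t)\|_{k+1}^{k+1}\lesssim\la^{-4\delta}E$.

Now set
\[
z_2:=\sum_{\la\ge N}z_\la^2,\qquad z_1:=z-z_2,\qquad w:=v+z_1.
\]
The free wave $z_1$ is the sum of the $z_\la^1$ and the low frequencies of $z$. Summing the preceding bounds, we find a constant $C_N$, independent of $T'$ and $E$, such that
\begin{equation}\label{eq:z1}
\sup_{0\le t\le T'}\En(z_1(t))\le C_N+CN^{-\delta}E.
\end{equation}
We may assume that $E\ge C_N$. Then $\En(z_1(t))+\En(w(t))\lesssim E$.

Since $\Box w+F(w+z_2)=0$ and $w+z_2\in S$, the energy identity gives
\begin{equation}\label{eq:identity}
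\En(w(t))-\En(w(0))=-\sum_{\la\ge N}J_\la-\int_0^t\!\!\int R\,\partial_tw,\qquad J_\la:=\int_0^t\!\!\int F'(w)\,\partial_tw\,z_\la^2,
\end{equation}
for $t\le T'$, where $|R|\lesssim|w|^{k-2}|z_2|^2+|z_2|^k$.

\subsubsection*{The remainder}

If $n=3$, then $k-2-\sigma=\frac12(k+1)(1-\sigma)$, and the inequalities of H\"older and Sobolev give
\[
\big\||w|^{k-2}z_2^2\big\|_2\le\|w\|_{k+1}^{k-2-\sigma}\|w\|_6^\sigma\|z_2\|_m^2\lesssim E^{1/2}\|z_2\|_m^2.
\]
If $n=2$, the same final bound holds, because
\begin{equation}\label{eq:GN}
\|w\|_6^6\lesssim\|w\|_4^4\|\nabla w\|_2^2\lesssim E^2.
\end{equation}
By \eqref{eq:pieces}, the last term in \eqref{eq:identity} is therefore $O(N^{-\delta}E)$.

\subsubsection*{The linear terms}

We claim that
\begin{equation}\label{eq:J}
|J_\la|\lesssim\la^{-\delta}E.
\end{equation}
If $\la$ is exceptional, then \eqref{eq:GN} and \eqref{eq:dec} give $|J_\la|\lesssim E^{7/6}\la^{\delta-s}\le\la^{-2\delta}E$. So suppose that $\la$ is not exceptional.

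Choose a Lipschitz function $0\le\chi\le1$ which equals $1$ on the cubes in $\mathcal Q_\la$, vanishes outside their doubles, and satisfies $|\partial_t\chi|\lesssim\ell_\la^{-1}$. Its support lies in a fixed bounded set. In the part of $J_\la$ with a factor $\chi$, write $F'(w)\partial_tw=\partial_tF(w)$ and integrate by parts. Since $h\le\la$, Proposition \ref{prop:remove} \eqref{it:3} bounds this part by
\[
C\la^{-5}\sup_t\int_{\operatorname{supp}\chi(t)}|w|^k\,dx\lesssim\la^{-5}E.
\]

In the part with a factor $1-\chi$, use $|F'(w)|\lesssim|z_1|^{k-1}+|v|^{k-1}$. We have $\|z_1\|_S\le\|z\|_S+\|z_2\|_S\lesssim1$. So, by \eqref{eq:pieces}, the term with $z_1$ contributes $O(\la^{-\delta}E^{1/2})$. The term with $v$ is supported on the light cubes, and it is at most a multiple of
\begin{equation}\label{eq:sumlight}
\sum_{Q\text{ light}}\|\partial_tw\|_{L^\infty L^2(Q)}\big\||v|^{k-1}z_\la^2\big\|_{L^1L^2(Q)}.
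\end{equation}

Consider the light cubes in the cover that have a given side $\ell$. As $z_1$ is a free wave, the local energy inequality gives $\|\partial_tz_1\|^2_{L^\infty L^2(Q)}\le\ell^{-1}\iint_{Q^*}|\nabla_{t,x}z_1|^2$. Together with \eqref{eq:localenergy} and \eqref{eq:count}, this shows that
\[
\sum_Q\|\partial_tw\|_{L^\infty L^2(Q)}^2\lesssim E/\ell,\qquad\text{and hence}\qquad\sum_Q\|\partial_tw\|_{L^\infty L^2(Q)}\lesssim E\ell^{\frac\sigma2-1}.
\]
By Proposition \ref{prop:remove} \eqref{it:2}, $|z_\la^2|\lesssim h\la^{-s}|g|$, where $g(t)$ is $\la$-normalized. We can thus apply \eqref{eq:light}. The contribution of this generation to \eqref{eq:sumlight} is bounded by
\[
CEh\la^{\delta-s}\cdot\begin{cases}\ell^{\frac{\sigma-1}2}\la^{1/4}&\text{in case (A)},\\K_\ell^{1/2}&\text{in case (B)}.\end{cases}
\]
The last factor is $O(\kappa^{1/2})$. In case (A) this holds because $\sigma\le1$ and $\ell\ge\frac12\la^{-1/2}$, and in case (B) it is \eqref{eq:Kkappa}. By \eqref{eq:hkappa}, each generation contributes $O(\la^{-2\delta}E)$. There are $O(\log\la)$ generations, so \eqref{eq:J} follows.

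\subsubsection*{Closing the estimate}

We have shown that $\En(w(t))\le\En(w(0))+CN^{-\delta}E$ for $t\le T'$. Moreover, $\En(w(0))\lesssim1+\En(z_1(0))$ and $\En(v(t))\lesssim\En(w(t))+\En(z_1(t))$. By \eqref{eq:z1},
\[
E\le C(1+C_N)+CN^{-\delta}E.
\]
Fixing $N$ so large that $CN^{-\delta}\le\frac12$ gives a bound for $E$ that is independent of $T'$.
\end{proof}

\begin{remark}
The splitting $z=z_1+z_2$ depends on the values of $v$ on all of $[0,T']$. This is not circular, because it is only used to estimate a solution that already exists on that interval.
\end{remark}

\section{Global solutions}\label{sec:proofs}

We now derive the results in the introduction from Theorem \ref{thm:energy}.

\subsection{Well-posedness}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cubic}]
We first reduce Theorem \ref{thm:main} to $p=\infty$. Let $p<\infty$ and $\beta:=(2-s_c)/p$, so that $s-\beta>s_c/2$. Given $(a_0,a_1)\in\B^{s,p}\times\B^{s-1,p}$ of norm at most $1$, apply Proposition \ref{prop:remove} to $(\la^{s-j}P_{\la,\nu}a_j)_\nu$, with no cubes and with $h=\la^\beta$. After undoing the normalization, the second pieces and $P_1a_j$ add up to an element of $\B^{s-\beta-j,\infty}$. The first pieces have $H^{1-j}$ norm
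\[
O(\la^{1-s}h^{1-p/2})=O(\la^{s_c/2+\beta-s}),
\]
which is summable. Thus $X^{s,p}\subseteq X^{s-\beta,\infty}$ continuously. We may therefore assume (A) or (B), with $s>s_*$.

Decompose the data into a part in $\B^{s,p}\times\B^{s-1,p}$ and a part in $H^1\times L^2$. Both spaces are invariant under complex conjugation, so the parts can be taken real. Multiply them by a cutoff that equals $1$ on $B(0,R)$. By Lemma \ref{lem:cutoff}, the first part generates a free wave $z$ as in Theorem \ref{thm:energy}. Let $v$ be the maximal solution to \eqref{eq:forced} whose data are the second part. For $k=5$ we have $m=\infty$, so $z$ is bounded on bounded time intervals. By Theorem \ref{thm:energy} and (L3), $v$ exists for all $t\ge0$, and by time reversal for all $t$.

Then $z+v$ solves \eqref{eq:NLW} with the original data in $\{|x|+|t|<R\}$. By (L1), these solutions are compatible as $R\to\infty$, and the resulting global solution is unique. The linear evolution is continuous from $X^{s,p}$ to $S_{\mathrm{loc}}$, by Lemma \ref{lem:cutoff}, \eqref{eq:dec} and \eqref{eq:Str}. So (L1) also gives the continuity of the solution map.
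\end{proof}

For $k=3$, the solution lies in $L^6_{\mathrm{loc}}(\R\times\R^n)$, since $z$ does and $v\in C_tH^1$.

\subsection{Scattering}

We use the conformal method (see \cite{Ch}, and \cite{dS} for rough random data). The condition $q=p$ enters here, because we need the invariance of $\HF^{s,p}$ under general Fourier integral operators. By \cite[Theorem 1.1]{HPRY}, this invariance fails for $q\neq p$.

\begin{proof}[Proof of Theorem \ref{thm:scatter}]
Suppose that the data are supported in $B(0,R)$, and pose them at time $t=5R$. For $t\ge5R$, both $u$ and its linear part $z$ are supported in $\Omega:=\{t-|x|\ge4R\}$. The map
\[
\Phi(t,x):=\frac{(-t,x)}{t^2-|x|^2}
\]
is a diffeomorphism from $\{t>|x|\}$ onto $\{(\tau,y)\mid\tau<-|y|\}$. Define $U$ and $Z$ by
\[
U\circ\Phi=(t^2-|x|^2)u,\qquad Z\circ\Phi=(t^2-|x|^2)z.
\]
Then $\Box Z=0$ and $\Box U+U^3=0$, and the transformation preserves the spacetime $L^4$ norm. Moreover, $U\in L^6_{\mathrm{loc}}$, and $U-Z$ is locally in $H^1$ as a function of $(\tau,y)$.

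For $b\in(6R,7R)$, the preimage of $\{\tau=-1/b\}$ is the spacelike hyperboloid
\[
\Sigma:=\{t^2-|x|^2=bt,\ t\ge b\}.
\]
The part of $\Omega\cap\{t\ge5R\}$ on or below $\Sigma$ is compact. Indeed, there one has $4R(t+|x|)\le7Rt$, so $|x|\le\frac34t$, and then $\frac7{16}t^2\le7Rt$. In particular, the Cauchy data of $U$ and $Z$ at $\tau=-1/b$ have compact support in $\{|y|<1/b\}$. By Fubini's theorem, we can choose $b$ such that the data of $U-Z$ lie in $H^1\times L^2$.

The restriction of $e^{\pm it|D|}$ to a spacelike hypersurface is a Fourier integral operator of order zero, associated with a local canonical graph. Compactly supported operators of this kind and of order $\mu$ map $\HF^{a+\mu,p}$ to $\HF^{a,p}$ for all $a\in\R$ \cite{HPR,LRSY}. So the data of $Z$ lie in $\HF^{s,p}\times\HF^{s-1,p}$, and by \eqref{eq:incl} those of $U$ lie in $X^{s,p}$.

Theorem \ref{thm:cubic} gives a global solution with these data, which lies in $L^6_{\mathrm{loc}}(\R\times\R^3)$. By (L1) it equals $U$ on the bounded set $\{-1/b\le\tau<-|y|\}$. Hence $U\in L^4$ on this set, which means that $u\in L^4$ above $\Sigma$. The rest of the support of $u$ in $\{t\ge5R\}$ is bounded. Reversing time, we conclude that $u\in L^4(\R\times\R^3)$.

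Finally, $u^3\in L^{4/3}(\R\times\R^3)$. By the dual of Strichartz's $L^4$ estimate, the integrals $\int_0^te^{\pm it'|D|}u(t')^3\,dt'$ converge in $\dot H^{-1/2}$ as $t\to\infty$ and as $t\to-\infty$. Duhamel's formula now gives the free waves $z_\pm$.
\end{proof}

\end{document}
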